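\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Hy}{\mathbf H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm O}

\title{Flat manifolds are cusps of explicit congruence orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using no subgroup separability, of Long and Reid's
theorem that every closed flat $n$-manifold is diffeomorphic to a cusp
cross-section of a finite volume hyperbolic $(n+1)$-orbifold. The orbifold is
defined by one explicit congruence condition, and squaring the modulus makes it
a manifold.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{flat $n$-orbifold} is the quotient of Euclidean space $\E^n$ by a
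discrete cocompact group of isometries $\Gamma$. It is a \emph{flat
$n$-manifold} when $\Gamma$ has no torsion. Hamrick and Royster \cite{HR} proved
that flat manifolds are boundaries. Since the cusps of finite volume hyperbolic
manifolds have flat cross-sections, Farrell and Zdravkovska \cite{FZ} asked for
a geometric form of this result: is every flat manifold diffeomorphic to the
cusp cross-section of a hyperbolic manifold with a single cusp?

Long and Reid \cite{LR1} showed that the answer is no, already for $n=3$. If
further cusps are allowed, then every flat $3$-manifold does occur, by work of
Nimershiem \cite{Ni}. For general $n$, Long and Reid \cite{LR2} proved:

\begin{theorem}\label{main}
Let $W$ be a flat $n$-manifold, $n\ge2$. Then $W$ is diffeomorphic to a cusp
cross-section of some finite volume hyperbolic $(n+1)$-orbifold.
\end{theorem}

Their proof first embeds $\Gamma=\pi_1(W)$ in the integral orthogonal group of a
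quadratic form, by solving linear equations derived from a presentation of
$\Gamma$ and clearing denominators twice. The cusp group containing $\Gamma$ may
then be too large. To cut it down they prove that $\Gamma$ is separable, using
the separability of maximal abelian subgroups and a case analysis.

Later treatments keep this plan and quote a general separability theorem; see
McReynolds \cite{M1}, \cite[\S3]{M2} and McCoy and Sell \cite[\S4]{MS}. That
theorem \cite[Theorem 3.1]{M1} is deduced from Mal'cev's theorem on polycyclic
groups, the congruence subgroup property for solvable groups, and the
separability of algebraic subgroups. With a further argument on $p$-adic
closures, McReynolds \cite{M3} showed that the orbifold in Theorem~\ref{main}
can be taken to be a manifold.

In this note we dispense with separability and write the group down. We deduce
Theorem~\ref{main} from the following statement, in which $\Lambda(m)$ is the
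kernel of reduction modulo $m$ (see \S2 for notation).

\begin{theorem}\label{level}
Let $\E^n/\Gamma$ be a flat orbifold, and let $d\ge3$ be a multiple of the order
of its holonomy group. There are an integral quadratic form $Q$ of signature
$(n+1,1)$, a light-like vector $v$, and an embedding $\rho$ of $\Gamma$ in
$\Lambda=\Or_0(Q;\Z)$ with the following properties.
\begin{enumerate}
\item[(a)] For every positive multiple $m$ of $d$, the stabiliser of $v$ in the
group $\rho(\Gamma)\Lambda(m)$ is exactly $\rho(\Gamma)$.
\item[(b)] If $\Gamma$ is torsion-free, then so is $\rho(\Gamma)\Lambda(d^2)$.
\end{enumerate}
\end{theorem}

The idea is to choose coordinates in which $\Gamma$ is integral and its
translations are $d\Z^n$. The stabiliser of $v$ in $\Lambda(m)$ turns out to be
the group of translations $m\Z^n$. This already lies in $\Gamma$, so multiplying
$\Gamma$ by $\Lambda(m)$ produces a lattice and adds nothing at the cusp. Part
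(b) is not needed for Theorem~\ref{main}. It takes one more paragraph, and
recovers McReynolds' manifold theorem with an explicit level.

Several ingredients are borrowed. The form $Q$, an averaged definite form plus a
hyperbolic plane, is that of Long and Reid, who also use reduction modulo
integers inside their separability argument. The formula for $\rho$ is
classical, and appears in other coordinates in \cite[\S4.1]{MS}. Groups of the
shape $\rho(\Gamma)\Lambda(m)$ are used to avoid torsion in \cite{M2}, for
unipotent groups, and in \cite[\S3]{M3}, where $m$ comes from a compactness
argument. Our choice of origin is the usual averaging proof that the cohomology
of a finite group is killed by its order. What appears to be new is the use of
the single identity \eqref{key} below in place of separability, and the proof
of (b).

As in \cite{LR2}, the number of cusps is not controlled. It cannot be one in
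general, since Stover \cite{St} showed that there are no one-cusped arithmetic
hyperbolic orbifolds of dimension at least $30$.

\section{Preliminaries}

\subsection{Quadratic forms}

Let $Q$ be a quadratic form on $\R^{n+2}$ with integer coefficients and
signature $(n+1,1)$, and let $B$ be the symmetric bilinear form with
$B(w,w)=Q(w)$. We take one sheet of the hyperboloid $Q=-1$ as our model of
$\Hy^{n+1}$. The matrices in $\GL(n+2,\Z)$ preserving $Q$ and this sheet form a
discrete group of isometries $\Lambda=\Or_0(Q;\Z)$. Those congruent to $I$
modulo $m$ form a normal subgroup $\Lambda(m)$ of finite index.

A nonzero vector $v$ is \emph{light-like} if $Q(v)=0$. The \emph{horospheres}
centred at $v$ are the level sets of $p\mapsto|B(p,v)|$ in $\Hy^{n+1}$, and the
\emph{horoballs} are its open sublevel sets. For $\Delta\le\Lambda$ we write
$\Delta_v$ for the stabiliser of $v$ in $\Delta$.

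\subsection{Crystallographic groups and hyperbolic orbifolds}

We use two classical theorems, on which the earlier proofs also rely. The first
is due to Bieberbach; see \cite[Chapter I]{Ch}.

\begin{theorem}\label{bieb}
Let $\Gamma$ be a discrete cocompact group of isometries of $\E^n$. The
translations in $\Gamma$ form a lattice $T$ of rank $n$, which is a normal
subgroup of finite index.
\end{theorem}

The linear parts of the elements of $\Gamma$ therefore form a finite group
$\theta(\Gamma)\cong\Gamma/T$, the \emph{holonomy group}, which preserves $T$.
We identify a translation with its vector.

\begin{theorem}\label{vol}
The orbifold $\Hy^{n+1}/\Lambda$ has finite volume. If $v\in\Z^{n+2}$ is
primitive and light-like, there is a horoball $U$ centred at $v$ such that
$\lambda U\cap U=\emptyset$ for all $\lambda\in\Lambda\setminus\Lambda_v$.
\end{theorem}

Finiteness of the volume is due to Siegel \cite{Si}, and is a case of the
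theorem of Borel and Harish-Chandra \cite{BH}. For completeness, the appendix
recalls an elementary proof of both assertions.

If $\Delta\le\Lambda$ has finite index, it follows that $\Hy^{n+1}/\Delta$ has
finite volume and that $U/\Delta_v$ embeds in it. For a horosphere
$\mathcal H\subset U$ centred at $v$ we have
$U/\Delta_v\cong(\mathcal H/\Delta_v)\times\R$. When $\mathcal H/\Delta_v$ is
compact, $U/\Delta_v$ is a \emph{cusp}, and $\mathcal H/\Delta_v$ is its
\emph{cross-section}.

\subsection{A lemma of Minkowski}

\begin{lemma}\label{mink}
Let $m\ge3$. An integer matrix $A$ of finite order with $A\equiv I\pmod m$ is
the identity.
\end{lemma}

\begin{proof}
The integer matrix $N=(A-I)/m$ is diagonalisable, with eigenvalues of modulus at
most $2/m<1$. Its powers tend to zero and so, being integral, eventually vanish.
A diagonalisable nilpotent matrix is zero.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{level}}

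We begin with the algebraic statement.

\begin{proof}[Proof of Theorem \ref{level}]
\emph{Coordinates.} Let $\gamma_1,\dots,\gamma_h$ represent the cosets of $T$ in
$\Gamma$, and let $c$ be the barycentre of the points $\gamma_i(0)$. For
$\gamma\in\Gamma$, the elements $\gamma\gamma_i$ represent the same cosets in
some order. As affine maps respect barycentres,
$\gamma(c)-c\in\frac1hT\subset\frac1dT$. Take affine coordinates with origin $c$
in which $\frac1dT$ is $\Z^n$. Then $T=d\Z^n$, and each element of $\Gamma$ has
the form $x\mapsto Ax+t$ with $A\in\GL(n,\Z)$ and $t\in\Z^n$. Using the dot
product of these coordinates, put
\[
\langle x,x'\rangle=\sum_{A\in\theta(\Gamma)}Ax\cdot Ax',\qquad
q(x)=\langle x,x\rangle .
\]
This inner product is integer-valued on $\Z^n$, and $\Gamma$ acts on $(\R^n,q)$
by isometries.

\smallskip
\emph{The embedding.} On $\R^n\times\R\times\R$ set
\[
Q(x,y,z)=q(x)-yz,\qquad v=(0,1,0),
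\]
and let $\Hy^{n+1}$ be the sheet of $Q=-1$ on which $z>0$. Note that
$z=-2B(\,\cdot\,,v)$. The light-like vectors with $z=1$ are the points
$P(x)=(x,q(x),1)$ of a paraboloid. They span $\R^{n+2}$ and satisfy
\begin{equation}\label{dist}
-2B\bigl(P(x),P(x')\bigr)=q(x-x').
\end{equation}
For any isometry $g(x)=Ax+t$ of $(\R^n,q)$, define a linear map by
\begin{equation}\label{rho}
\rho(g)(x,y,z)=\bigl(Ax+zt,\ \ y+2\langle Ax,t\rangle+z\,q(t),\ \ z\bigr).
\end{equation}
Then $\rho(g)P(x)=P(g(x))$. Since the $P(x)$ span, $\rho$ is an injective
homomorphism, and by \eqref{dist} each $\rho(g)$ preserves $Q$. Formula
\eqref{rho} shows that $\rho(g)$ fixes $v$, preserves $z$, and is integral when
$g\in\Gamma$. Hence $\rho(\Gamma)\le\Lambda_v$.

\smallskip
\emph{The stabiliser.} We claim that
\begin{equation}\label{key}
\Lambda(m)_v=\rho(m\Z^n)\qquad\text{for all } m\ge3 .
\end{equation}
The inclusion $\supset$ is visible in \eqref{rho}. Conversely, an element
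$\lambda\in\Lambda(m)_v$ preserves $Q$ and $z$, so it permutes the points
$P(x)$. By \eqref{dist} the induced bijection $g$ of $\R^n$ is an isometry of
$q$, say $g(x)=Ax+t$, and so $\lambda=\rho(g)$. The first component of
\eqref{rho} now shows that $t\in m\Z^n$ and that $A$ is an integer matrix
congruent to $I$ modulo $m$. The integer matrices preserving the definite form
$q$ form a finite group, so $A=I$ by Lemma~\ref{mink}. This proves \eqref{key}.

Since $\Lambda(m)$ is normal, $\rho(\Gamma)\Lambda(m)$ is a group. Since
$\rho(\Gamma)$ fixes $v$, the stabiliser of $v$ in this group is
$\rho(\Gamma)\Lambda(m)_v$. If $d$ divides $m$ then
$m\Z^n\subset T\subset\Gamma$, so by \eqref{key} this stabiliser is
$\rho(\Gamma)$. This proves (a).

\smallskip
\emph{Torsion.} Let $\Gamma$ be torsion-free, and suppose that
$\delta\in\rho(\gamma)\Lambda(d^2)$ has finite order, where $\gamma\in\Gamma$.
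As $h$ divides $d$, we have $\gamma^d\in T$. Since $\rho(T)\le\Lambda(d)$, it
follows that $\delta^d\in\Lambda(d)$, and so $\delta^d=I$ by Lemma~\ref{mink}.
Hence $\rho(\gamma^d)\in\Lambda(d^2)$, and \eqref{key} gives
$\gamma^d\in d^2\Z^n=dT$. That is, $\gamma^d=\tau^d$ for a translation
$\tau\in T$. The translations $\gamma\tau\gamma^{-1}$ and $\tau$ have the same
$d$-th power, so they are equal. Thus $\gamma$ commutes with $\tau$, so
$(\gamma\tau^{-1})^d=1$, and $\gamma=\tau$ because $\Gamma$ is torsion-free. But
then $\delta\in\Lambda(d)$, and Lemma~\ref{mink} gives $\delta=I$. This proves
(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $W=\E^n/\Gamma$, keep the notation above, and let
$\Delta=\rho(\Gamma)\Lambda(d)$. This group has finite index in $\Lambda$, and
$\Delta_v=\rho(\Gamma)$ by (a). For $s>0$, the map
\[
x\longmapsto sP(x)+s^{-1}v
\]
is a diffeomorphism from $\R^n$ onto the horosphere
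$\mathcal H=\{Q=-1,\ z=s\}$, and it carries the action of $\gamma\in\Gamma$ to
that of $\rho(\gamma)$. So $\mathcal H/\Delta_v$ is diffeomorphic to $W$. By
Theorem~\ref{vol}, for small $s$ it is a cusp cross-section of the finite volume
orbifold $\Hy^{n+1}/\Delta$.
\end{proof}

\begin{remark}
With $\Delta=\rho(\Gamma)\Lambda(d^2)$ the same proof applies, and by (b) the
quotient $\Hy^{n+1}/\Delta$ is an arithmetic hyperbolic \emph{manifold}. This is
\cite[Corollary 1.4]{M3}. Also, (a) allows torsion in $\Gamma$, so the proof of
Theorem~\ref{main} works unchanged for flat orbifolds.
\end{remark}

\section{Example}

For comparison with \cite[\S4]{LR2}, we carry out the construction for the
Hantzsche--Wendt manifold. Its holonomy group has order $4$, so we take $d=4$.
In coordinates with $T=4\Z^3$, the generators used there become
\[
a(x)=(2-x_1,\ 2-x_2,\ 2+x_3),\qquad b(x)=(2+x_1,\ -x_2,\ -x_3).
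\]
Any integral inner product invariant under the holonomy serves in the proof, and
here the standard one will do. Then $Q=x_1^2+x_2^2+x_3^2-yz$, and \eqref{rho}
gives
\[
\rho(a)=\begin{pmatrix}
-1&0&0&0&2\\ 0&-1&0&0&2\\ 0&0&1&0&2\\ -4&-4&4&1&12\\ 0&0&0&0&1
\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}
1&0&0&0&2\\ 0&-1&0&0&0\\ 0&0&-1&0&0\\ 4&0&0&1&4\\ 0&0&0&0&1
\end{pmatrix}.
\]
The group $\rho(\Gamma)\Lambda(4)$ consists of the elements of $\Or_0(Q;\Z)$
congruent modulo $4$ to one of $I$, $\rho(a)$, $\rho(b)$, $\rho(ab)$. It defines
a hyperbolic $4$-orbifold having the Hantzsche--Wendt manifold as a cusp
cross-section. Modulo $16$ the two matrices generate a group of order
$[\Gamma:16\Z^3]=256$. Its preimage in $\Or_0(Q;\Z)$ defines a hyperbolic
$4$-manifold with the same cross-section.

\appendix
\section{The classical facts in Theorem \ref{vol}}

The argument below is a standard one from reduction theory (compare \cite{MT}),
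and flat manifolds play no part in it. It uses Hermite's inequality: a lattice
of covolume $V$ in Euclidean $k$-space has a basis whose lengths have product at
most $c_kV$, where $c_k$ depends only on $k$ (see \cite[\S1]{LLL}).

Doubling $Q$, we may assume that $B$ is integer-valued on $\Z^{n+2}$. For
$p\in\Hy^{n+1}$ put $|w|_p^2=Q(w)+2B(w,p)^2$. In a basis consisting of $p$ and
an orthonormal basis of $p^\perp$, this is the standard Euclidean norm. Hence
$|B(w,w')|\le|w|_p|w'|_p$, and the covolume of $\Z^{n+2}$ for $|\cdot|_p$ does
not depend on $p$.

For primitive $w\in\Z^{n+2}$ let $U_w=\{p:|w|_p<1\}$. If $U_w$ meets $U_{w'}$,
then the integers $Q(w)$, $Q(w')$ and $B(w,w')$ vanish, and the signature forces
$w'=\pm w$. So the distinct nonempty sets $U_w$ are disjoint horoballs, and
$\lambda U_w=U_{\lambda w}$ for $\lambda\in\Lambda$. No element of $\Lambda$
sends a light-like $v$ to $-v$, because $B(\,\cdot\,,v)$ has constant sign on
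$\Hy^{n+1}$. This proves the second assertion of Theorem~\ref{vol}, with
$U=U_v$.

Let $X$ be the complement of all the $U_w$. If $p\in X$, then $|w|_p\ge1$ for
every nonzero integer vector $w$. By Hermite's inequality $\Z^{n+2}$ then has a
basis with all $|e_i|_p\le R$, where $R$ is independent of $p$. The integers
$B(e_i,e_j)$ are bounded by $R^2$, and two bases with the same Gram matrix
differ by an element of $\pm\Lambda$. So $X$ is covered by the
$\Lambda$-translates of finitely many sets
$\{p:|e_i|_p\le R\text{ for all }i\}$. Each of these is compact, since the
coordinates $B(e_i,p)$ of $p$ are bounded on it. Therefore the closed
$1$-neighbourhood $Y$ of $X$ has finite volume modulo $\Lambda$.

Let $\varphi$ move each point of each horoball $U_w$ a unit distance towards its
centre. This map commutes with $\Lambda$ and multiplies volume by $e^{-n}$. The
boundaries of the horoballs lie in $X$, so $Y$ and the sets
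$\varphi^k(Y\setminus X)$, $k\ge1$, cover $\Hy^{n+1}$. Hence
\[
\operatorname{vol}(\Hy^{n+1}/\Lambda)\le
\operatorname{vol}(Y/\Lambda)\sum_{k\ge0}e^{-nk}<\infty ,
\]
which is the first assertion. \qed

\end{document}
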